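\documentclass[11pt]{amsart}
\usepackage{amssymb}
\usepackage[margin=1.15in]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\theoremstyle{remark}
\newtheorem{remarks}{Remarks}[section]
\newcommand{\EE}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\Za}{Z_\alpha}
\newcommand{\Wa}{W_\alpha}
\newcommand{\e}{\mathrm{e}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\elaw}{\stackrel{d}{=}}
\newcommand{\claw}{\stackrel{d}{\longrightarrow}}
\newcommand{\im}{\operatorname{Im}}

\begin{document}

\title{A short proof of the GGC property for negative stable powers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Jedidi and Simon proved that if $\Za$ is positive $\alpha$-stable, then
$\Za^{-\gamma}$ is a generalized Gamma convolution for $\alpha\le1/4$ and
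$\gamma\ge4\alpha$. We give an elementary proof, valid whenever
$\alpha+\alpha/\gamma\le1/2$. It consists in grouping the Weierstrass product
of a Mellin transform into blocks with one zero and two poles, and in
symmetrizing one double integral. The same product also gives their two
theorems on Kanter's random variable.
\end{abstract}

\keywords{Generalized Gamma convolution, hyperbolically monotone, positive
stable density, Weierstrass product}

\maketitle

\section{Introduction}

A generalized Gamma convolution (GGC) is a nonnegative random variable $X$
such that
\begin{equation}\label{ggc}
-\log\EE[\e^{-\lambda X}]=a\lambda+\int_0^\infty\log(1+\lambda/t)\,\mu(\mathrm{d}t),
\qquad\lambda\ge0,
\end{equation}
for some $a\ge0$ and some positive measure $\mu$ on $(0,\infty)$. These
variables are the limits in law of finite sums of independent Gamma variables,
so that the class is closed under convergence in law -- see Section~3.1
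in~\cite{B}.

A positive random variable $X$ is hyperbolically monotone (HM) if $\log X$ has
a log-concave density, that is, if $X$ has a density $f$ with
$t\mapsto f(\e^t)$ log-concave. This property passes from $X$ to $cX^q$ for
$c>0$ and $q\ne0$. It also passes to independent products, because a
convolution of log-concave densities is log-concave~\cite{I}.

Let $\Za$, $0<\alpha<1$, be the positive stable variable with
$\EE[\e^{-\lambda\Za}]=\e^{-\lambda^\alpha}$. The main theorem of Jedidi and
Simon -- Theorem~2.1 in~\cite{JS} -- says that $\Za^{-\gamma}$ is a GGC for all
$\alpha\le1/4$ and $\gamma\ge4\alpha$. Their proof uses subordination to bring
together three substantial results. The first is Simon's theorem~\cite{S} that
$\Za$ is HM for $\alpha\le1/2$. The second is the theorem of Roynette, Vallois
and Yor~\cite{RVY} on exponential mixtures with an HM mixing law. The third is
Bondesson's theorem~\cite{B90} on multiplying a GGC density by a negative power
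of the variable. Behme and Bondesson~\cite{BB} later shortened the proof of the
second result. Like the original, their argument depends on the
characterization of GGC's by the hyperbolic complete monotonicity (HCM) of
their Laplace transforms.

The subsequent progress on stable powers has also gone through the HCM theory.
Bosch and Simon~\cite{BS} proved that $\Za$ has an HCM density for
$\alpha\le1/2$, and Fourati~\cite{F} gave a second proof. This covers the
exponents $\gamma\ge1$. One can in fact reach all $\gamma\ge2\alpha$ by
combining Lemma~1 and Section~3.2 of~\cite{BS} with the duplication formula.
These arguments need, besides the HCM theory of~\cite{B}, Bondesson's
theorem~\cite{B15} that an independent product of GGC's is a GGC. The stability
of the GGC class under powers larger than one, for which proofs are proposed in
the preprints~\cite{Sj,WY}, would reduce the theorem of~\cite{JS} to the case
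$\gamma=4\alpha$ but would not settle that case. A recent account of what is
known on stable powers can be found in~\cite{W}.

In Section~\ref{s2} we prove the theorem of Jedidi and Simon, on a larger set of
parameters, without any of these results and without the HCM property. The main
point is that $\Za^{-\gamma}$ is an exponential variable multiplied by a power
of an infinite product, whose factors have densities of the form $y^k(A-By)$ on
$(0,1)$. Such densities are HM by inspection. We then reprove the theorem
of~\cite{RVY} in a few lines. Apart from the two closure properties recalled
above, the only tools are Weierstrass' product for the Gamma function, L\'evy's
continuity theorem and Nevanlinna's representation of Pick functions. In
Section~\ref{s3}, which is not needed for the main result, we read Theorems~3.1
and~3.2 of~\cite{JS} off the same product.

\subsection*{Notations}
We write $L$ for a unit exponential variable, so that $\EE[L^s]=\Gamma(1+s)$.
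Random variables appearing in the same product are independent. The integer part
of $x$ is $[x]$, and $C$ is Euler's constant.

\section{The GGC property for negative stable powers}\label{s2}

\begin{theorem}\label{main}
Let $\alpha,\gamma>0$ satisfy $\alpha+\alpha/\gamma\le1/2$. Then
$\Za^{-\gamma}$ is a GGC. In particular, this holds whenever
$\alpha\in(0,1/4]$ and $\gamma\ge4\alpha$.
\end{theorem}

We will deduce this from two lemmas, one in each of the next two paragraphs.

\subsection{A factorization with elementary HM factors}

Since $\PP[L/\Za>x]=\EE[\e^{-x\Za}]=\e^{-x^\alpha}$, one has the classical
identity $(L/\Za)^\alpha\elaw L$. Taking moments gives, for $\delta\ge0$ and
$s\in\ii\RR$,
\begin{equation}\label{mellin}
\EE[\Za^{-\alpha s}]=\EE[L^{\delta s}]\,G_\delta(s),\qquad\text{where}\quad
G_\delta(s)=\frac{\Gamma(1+s)}{\Gamma(1+\alpha s)\Gamma(1+\delta s)}.
\end{equation}
Let $c_1\le c_2\le\cdots$ be the numbers $n/\alpha$ and $n/\delta$, $n\ge1$,
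listed with multiplicity (the second family is absent if $\delta=0$). Exactly
$[\alpha x]+[\delta x]$ of them lie in $(0,x]$. Taking $x=c_j$, we get
\begin{equation}\label{count}
j\le(\alpha+\delta)\,c_j,\qquad j\ge1.
\end{equation}
With $P(z)=(1+z)\e^{-z}$, Weierstrass' formula is
$1/\Gamma(1+s)=\e^{Cs}\prod_{n\ge1}P(s/n)$, whence
\begin{equation}\label{prod}
G_\delta(s)=\e^{C(\alpha+\delta-1)s}\,\prod_{j\ge1}P(s/c_j)\Big/\prod_{j\ge1}P(s/j).
\end{equation}
As $P(z)=1+O(z^2)$ near zero, all these products converge absolutely and may be
rearranged.

\begin{lemma}\label{factor}
If $\alpha+\delta\le1/2$, there are HM variables $X_n$ such that
$L^\delta X_n\claw\Za^{-\alpha}$.
\end{lemma}

\begin{proof}
By \eqref{count} we have $c_j\ge2j$. Let $Y_j$ have a density proportional to
\[
p_j(y)=y^{2j-2}\bigl(1+(c_j-2j)(1-y)\bigr),\qquad 0<y<1.
\]
The function $t\mapsto1+(c_j-2j)(1-\e^t)$ is positive and concave on
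$(-\infty,0)$, so that $Y_j$ is HM. Moreover
\[
\int_0^1y^sp_j(y)\dd y=\frac{1}{s+2j-1}+\frac{c_j-2j}{(s+2j-1)(s+2j)}
=\frac{s+c_j}{(s+2j-1)(s+2j)}.
\]
Dividing by the value at $s=0$ and setting
$k_j=\exp\bigl(\frac1{2j-1}+\frac1{2j}-\frac1{c_j}\bigr)$, we obtain
\[
\EE[(k_jY_j)^s]=\frac{P(s/c_j)}{P(s/(2j-1))\,P(s/(2j))}.
\]
The variable $X_n=\e^{C(\alpha+\delta-1)}\prod_{j\le n}k_jY_j$ is HM, as a
product of HM variables. By \eqref{prod} and \eqref{mellin},
$\EE[(L^\delta X_n)^s]\to\EE[\Za^{-\alpha s}]$ for every $s\in\ii\RR$. It
remains to apply L\'evy's continuity theorem to the logarithms.
\end{proof}

\subsection{Exponential mixtures and end of the proof}

We use Nevanlinna's representation in the following form -- see Theorem~6.2
in~\cite{SSV}. Let $\psi$ be analytic on $\CC\setminus(-\infty,0]$ and
nonnegative on $(0,\infty)$, with $\psi(0+)=0$ and $\im\psi(z)\ge0$ for
$\im z>0$. Then there are $a\ge0$ and a positive measure $\mu$ on $(0,\infty)$
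such that
\begin{equation}\label{nev}
\frac{\psi(\lambda)}{\lambda}=a+\int_0^\infty\frac{\mu(\mathrm{d}t)}{\lambda+t},
\qquad\lambda>0.
\end{equation}
The next statement is due to Roynette, Vallois and Yor~\cite{RVY}; we use its
formulation in~\cite{BB}.

\begin{lemma}\label{mix}
If $X$ is HM, then $LX$ is a GGC.
\end{lemma}

\begin{proof}
Let $f$ be the density of $X$. For $0<x<y$ and $r>1$, the numbers $x$ and $y/r$
lie between $x/r$ and $y$, and the two pairs have the same product. The
log-concavity of $f(\e^t)$ therefore gives
\begin{equation}\label{tp}
f(x/r)f(y)\le f(x)f(y/r).
\end{equation}
The Laplace transform of $LX$ is
\[
\varphi(z)=\int_0^\infty\frac{f(x)}{1+zx}\dd x.
\]
It is analytic on $\CC\setminus(-\infty,0]$. It has no zero there, since it is
positive on $(0,\infty)$ and $\im\varphi(z)\ne0$ when $\im z\ne0$. Fix $z$ with
$\im z>0$. For $r>1$, a change of variable yields the absolutely convergent
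integral
\[
\varphi(rz)\overline{\varphi(z)}=\frac1r\int_0^\infty\!\!\int_0^\infty
\frac{(1+\bar zx)(1+zy)}{|1+zx|^2\,|1+zy|^2}\,f(x/r)f(y)\dd x\dd y.
\]
The numerator has imaginary part $(y-x)\im z$. Exchanging $x$ and $y$ on the
set $\{x>y\}$ and using \eqref{tp}, we find
\[
\im\bigl(\varphi(rz)\overline{\varphi(z)}\bigr)=\frac{\im z}{r}\iint_{0<x<y}
\frac{(y-x)\bigl(f(x/r)f(y)-f(x)f(y/r)\bigr)}{|1+zx|^2\,|1+zy|^2}\dd x\dd y\le0.
\]
The left-hand side vanishes at $r=1$. Its derivative there,
$\im\bigl(z\varphi'(z)\overline{\varphi(z)}\bigr)$, is thus nonpositive. This
means that $\psi(z)=-z\varphi'(z)/\varphi(z)$ satisfies $\im\psi(z)\ge0$. For
$\lambda>0$, the quantity
$\psi(\lambda)=\EE[\lambda X(1+\lambda X)^{-2}]/\varphi(\lambda)$ is positive,
and it tends to $0$ with $\lambda$ by bounded convergence. Hence
$-\varphi'/\varphi$ is given by \eqref{nev}, and integrating from $0$ to
$\lambda$ gives \eqref{ggc}.
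\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
Apply Lemma~\ref{factor} with $\delta=\alpha/\gamma$ and raise to the power
$1/\delta$. This gives $LX_n^{1/\delta}\claw\Za^{-\gamma}$. Each
$X_n^{1/\delta}$ is HM, so each $LX_n^{1/\delta}$ is a GGC by Lemma~\ref{mix},
and so is the limit.
\end{proof}

\begin{remarks}
(a) The idea of splitting a stable Mellin transform into HM blocks comes
from~\cite{S}. There $\alpha$ is rational, and the HM property of the
Beta--Gamma blocks is the object of a separate lemma. Infinite Beta products for
$\Za^{-1}$ are used in~\cite{BS}, and the probabilistic reading of Weierstrass'
product is classical~\cite{G}. What we have not found in the literature is the
use of blocks with one zero and two poles, which reduces the HM property to the
count~\eqref{count}.

(b) The symmetrization in Lemma~\ref{mix} is the one in the usual proof of
Chebyshev's covariance inequality. Pick functions are a standard tool for GGC's.
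They serve in Theorem~4.2.1 of~\cite{B} to prove the neighbouring result that
$L/X$ is a GGC when $X$ itself has a log-concave density.

(c) A nondegenerate weak limit of log-concave laws is log-concave. The case
$\delta=0$ of Lemma~\ref{factor} therefore reproves the theorem of~\cite{S} that
$\Za$ is HM for $\alpha\le1/2$.

(d) The condition in Theorem~\ref{main} reads $\gamma\ge2\alpha/(1-2\alpha)$
and allows every $\alpha<1/2$. It is not necessary, as the HCM results quoted in
the introduction show.
\end{remarks}

\section{The same product for Kanter's random variable}\label{s3}

Let now $\alpha\in(0,1)$ be arbitrary and $\beta=1-\alpha$. By Corollary~4.1
in~\cite{K},
\begin{equation}\label{kanter}
\Za^{-\alpha}\elaw L^\beta\,b_\alpha(U),\qquad
b_\alpha(u)=\frac{\sin u}{\sin^\alpha(\alpha u)\,\sin^\beta(\beta u)},
\end{equation}
with $U$ uniform on $(0,\pi)$. Set $\Wa=-\beta^{-1}\log b_\alpha(U)$. This
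variable has no atom, because $b_\alpha$ is analytic and nonconstant. The
following statement gathers Theorems~3.1 and~3.2 of~\cite{JS}, which are
obtained there from trigonometric inequalities and from the L\'evy measure of
$\Wa$, respectively. We use instead the familiar link between interlacing zeros
and poles and mixtures of exponentials -- see for instance~\cite{KKP}.

\begin{theorem}
The support of $\Wa$ is a half-line, inside which $\Wa$ has a completely
monotone, hence log-convex, density.
\end{theorem}

\begin{proof}
Take $\delta=\beta$. By \eqref{mellin} and \eqref{kanter},
$\EE[\e^{-s\beta\Wa}]=G_\beta(s)$ for $s\in\ii\RR$. From \eqref{count} and the
inequality $[\alpha(j+1)]+[\beta(j+1)]\ge j$, we get $j\le c_j\le j+1$. In the
partial fraction expansion
\[
R_n(s)=\frac{\prod_{j<n}(1+s/c_j)}{\prod_{j\le n}(1+s/j)}
=\sum_{k=1}^n\frac{q_{n,k}}{1+s/k},\qquad
q_{n,k}=\prod_{j<k}\frac{1-k/c_j}{1-k/j}\prod_{k\le j<n}\frac{1-k/c_j}{1-k/(j+1)},
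\]
every fraction in $q_{n,k}$ is then nonnegative, and $\sum_kq_{n,k}=R_n(0)=1$.
Thus $R_n(s)=\EE[\e^{-sLT_n}]$, where $\PP[T_n=1/k]=q_{n,k}$. The interlacing
also shows that $m=\sum_{j\ge1}(1/j-1/c_j)$ is finite, so \eqref{prod} gives
$R_n(s)\to\e^{-ms}G_\beta(s)$. Hence $LT_n\claw\beta\Wa+m$.

Since $\PP[T_n>x]\le\e\,\PP[LT_n>x]$, the sequence $(T_n)$ is tight. Passing to
a subsequence, we get $\beta\Wa+m\elaw LT$ for some $T\ge0$, and $T>0$ a.s.\
because $\Wa$ has no atom. The density $x\mapsto\EE[T^{-1}\e^{-x/T}]$ of $LT$ is
completely monotone on $(0,\infty)$, and it is log-convex by H\"older's
inequality.
\end{proof}

\end{document}
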